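\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Word-Valued Sources: a Converse Ergodic Theorem, an Exact Entropy Rate and the Range of the AEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A word-valued source $\bY$ is obtained from a random process $\bX$ by replacing each symbol with a codeword. For finite codebooks, Timo, Blackmore and Hanlen showed that if $\bX$ is asymptotically mean stationary (AMS), then $\bY$ is AMS and has an Asymptotic Equipartition Property (AEP). For prefix-free codebooks they also obtained a converse and the conservation of entropy. We determine how far these statements extend, allowing countable codebooks with unbounded word lengths. (1) For sources whose average codeword length does not tend to infinity, the converse holds if and only if the code is uniquely decodable. No weaker growth condition suffices, even for prefix-free codes. (2) For such AMS sources and any code, the entropy rate of $\bY$ is a conditional mutual information divided by the mean codeword length; entropy is always conserved if and only if the code is uniquely decodable. (3) Every AMS source has an AMS output if and only if the codewords have bounded length or are powers of one word. Every AMS source has an output with an AEP if and only if the number of codeword prefixes grows subexponentially.
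\end{abstract}

\section{Introduction}\label{Sec:1}

Let $\bX=X_1,X_2,\ldots$ be a random process with a countable alphabet $\sA$, and let $f$ assign to each letter of $\sA$ a nonempty word over a finite alphabet $\sB$. Writing $f(X_1),f(X_2),\ldots$ one after another gives a $\sB$-valued process $\bY$, called a word-valued source. The boundaries between the codewords are not recorded in $\bY$, and $\bY$ is seldom stationary. The basic problems are to decide which ergodic properties pass between $\bX$ and $\bY$, whether $\bY$ has an Asymptotic Equipartition Property (AEP), and what its entropy rate is.

For prefix-free codes, Nishiara and Morita~\cite{NM} proved an AEP and a conservation law for entropy when $\bX$ is independent and identically distributed (i.i.d.), and Goto {\em et al.}~\cite{GMH} treated stationary ergodic $\bX$. For other codes, \cite{NM} and Ishida {\em et al.}~\cite{IGMH} gave upper and lower bounds that do not match. Our starting point is the work of Timo, Blackmore and Hanlen~\cite{TBH}, in which $\sA$ is finite. They proved that $\bY$ is Asymptotically Mean Stationary (AMS) whenever $\bX$ is, so that $\bY$ has an AEP, and that its entropy rate is at most that of $\bX$ divided by the mean codeword length. When $f$ is prefix-free, they showed that this bound is attained and that $\bX$ is AMS whenever $\bY$ is.

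D\k{e}bowski~\cite{D10} proved the forward implication for two-sided processes over countable alphabets, provided that the average codeword length has a finite positive limit. He proved the converse for finite complete codes that are both prefix-free and suffix-free. He later matched stationary ergodic measures, and their entropy rates, across the class of self-avoiding codes~\cite{D24}. The related theory of coded shifts in~\cite{KSW} assumes that bi-infinite concatenations have unique representations. All of these converse results invert the coder on infinite sequences. A uniquely decodable code need not allow this: with the codewords $0$, $01$ and $11$, the sequence $0111\ldots$ can be parsed in two ways.

We replace the sufficient conditions of~\cite{TBH} with necessary and sufficient ones. Write $L_n$ for the total length of the first $n$ codewords. The main result (Theorem~\ref{The:1}) is that, for every uniquely decodable code, finite or infinite, $\bX$ is AMS whenever $\bY$ is AMS and $\liminf L_n/n<\infty$. This fails for every code that is not uniquely decodable. Theorem~\ref{The:2} turns the entropy bound of~\cite{TBH} into an identity for all codes. Theorem~\ref{The:3} then asks whether the hypothesis on $L_n$ can be removed. It identifies exactly the codes for which the ergodic theorem survives, and those for which the AEP survives, and it shows that the converse fails as soon as $L_n/n$ may tend to infinity, however slowly.

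The converse rests on a merging lemma (Lemma~\ref{Lem:Merge}). It says that, almost surely, every parsing of a stationary process with positive upper density joins one of countably many two-sided parsings, and these carry finite invariant measures. A related picture, for a single i.i.d.\ jump from each integer, appears in Baccelli and Sodre~\cite{BS}. Our count of two-sided parsings adapts the ``no diamonds'' argument of symbolic dynamics~\cite{LM}. The entropy identity uses classical tools: Pinsker's formula and the tower computation behind Abramov's formula.

Section~\ref{Sec:2} fixes notation. Sections~\ref{Sec:3}, \ref{Sec:4} and~\ref{Sec:5} state the three theorems, and Sections~\ref{Sec:6}, \ref{Sec:7} and~\ref{Sec:8} prove them.

\section{Dynamical Systems $\&$ Word-Valued Sources}\label{Sec:2}

\subsection{A Model for $\bX$ and $\bY$}

Throughout, $\sA$ is finite or countably infinite, $\sB$ is finite, and logarithms are to base $2$. The spaces $\sX=\sA^{\N}$ and $\sY=\sB^{\N}$ carry their product topologies and Borel $\sigma$-fields. We write $T$ for the left shift on any sequence space, $x^n$ for $x_1\ldots x_n$, and $[u]$ for the set of sequences beginning with the word $u$. A set $E$ is \emph{invariant} if $T^{-1}E=E$. The integral of $g$ with respect to $\rho$ is written $\E[\rho,g]$.

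A \emph{word function} $f$ maps each letter of $\sA$ to a nonempty finite word over $\sB$, and its range $\sC$ is the \emph{codebook}. Concatenation extends $f$ to finite words, and to a continuous map $F:\sX\to\sY$. Put $l(\bx)=|f(x_1)|$ and $L_n(\bx)=|f(x^n)|$, with $L_0=0$. Then
\begin{equation}\label{Eqn:Shift}
F(T^n\bx)=T^{L_n(\bx)}F(\bx)\ .
\end{equation}
The law of $\bX$ is always denoted by $\mu$, and the law of $\bY=F(\bX)$ by $\eta=\mu\circ F^{-1}$.

\medskip
\begin{definition}
A word function is \emph{uniquely decodable} if it is injective on finite words. It is \emph{prefix-free} (\emph{suffix-free}) if $f(a)$ is never a prefix (suffix) of $f(b)$ for $a\neq b$. Either property implies unique decodability.
\end{definition}
\medskip
\begin{definition}
The measure $\mu$ has \emph{finite expansion} if $\liminf_n L_n(\bx)/n<\infty$ a.s. $[\mu]$.
\end{definition}
\medskip

Finite expansion is automatic when $\sA$ is finite.

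\subsection{Asymptotically Mean Stationary Processes}

Let $\rho$ be a probability measure on one-sided sequences over a countable alphabet. It is \emph{AMS} if the limit $\ov{\rho}(E)=\lim_n n^{-1}\sum_{i<n}\rho(T^{-i}E)$ exists for every Borel set $E$. It is \emph{ergodic} if invariant Borel sets have measure $0$ or $1$. If the frequencies of the cylinders in a sequence $\bw$ define a stationary ergodic probability measure, we call that measure $\ov{\rho}_{\bw}$. Otherwise $\ov{\rho}_{\bw}$ is a fixed stationary ergodic measure. Thus $\ov{\rho}_{\bw}$ depends on $\bw$ alone. When the limits exist, the sample-entropy rate and the entropy rate are
\begin{equation*}
h(\rho,\bw)=\lim_{n\to\infty}\frac1n\log\frac1{\rho([w^n])}\ ,\qquad \ov{H}(\rho)=\lim_{n\to\infty}\frac1n H_\rho(W^n)\ .
\end{equation*}
We say that $\rho$ \emph{has an AEP} if $h(\rho,\bw)$ exists a.s. $[\rho]$.

\medskip
\begin{lemma}[Gray and Kieffer~\cite{GK}; see also~\cite{Gray}]\label{Lem:AMS}
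{\em \
\begin{enumerate}
\item[(i)] $\rho$ is AMS if and only if $\langle g\rangle(\bw)=\lim_n n^{-1}\sum_{i<n}g(T^i\bw)$ exists a.s. $[\rho]$ for every bounded measurable $g$.
\item[(ii)] If $\rho$ is AMS, then $\ov{\rho}$ is a stationary probability measure that agrees with $\rho$ on invariant sets, and $\ov{\rho}=\int\ov{\rho}_{\bw}\,d\rho(\bw)$. For every measurable $g$ with values in $[0,\infty)$, we have $\langle g\rangle(\bw)=\E[\ov{\rho}_{\bw},g]\in[0,\infty]$ a.s. $[\rho]$.
\item[(iii)] If $\rho$ is AMS and the alphabet is finite, then $h(\rho,\bw)=\ov{H}(\ov{\rho}_{\bw})$ a.s. $[\rho]$, and $\ov{H}(\rho)=\ov{H}(\ov{\rho})=\int h(\rho,\bw)\,d\rho(\bw)$.
\end{enumerate}}
\end{lemma}
\medskip

In particular, if $\mu$ is AMS, then $L_n(\bx)/n$ converges a.s. to
\begin{equation*}
\lambda(\bx)=\E[\ov{\mu}_{\bx},l]\in[1,\infty]\ ,
\end{equation*}
and finite expansion means that $\lambda<\infty$ a.s.

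\section{A Pointwise Ergodic Theorem $\&$ its Converse}\label{Sec:3}

By Lemma~\ref{Lem:AMS}~(i), a process is AMS exactly when it satisfies the pointwise ergodic theorem.

\medskip
\begin{theorem}\label{The:1}
{\em \
\begin{enumerate}
\item[(i)] If $\mu$ is AMS and has finite expansion, then $\eta$ is AMS. If $\mu$ is ergodic, then so is $\eta$.
\item[(ii)] If $f$ is uniquely decodable, $\eta$ is AMS and $\mu$ has finite expansion, then $\mu$ is AMS. If $f$ is suffix-free, the hypothesis of finite expansion may be omitted.
\item[(iii)] If $f$ is not uniquely decodable, then there is a measure $\mu$, using only finitely many letters, such that $\eta$ is AMS and $\mu$ is not.
\end{enumerate}}
\end{theorem}
\medskip

Part (i) is the one-sided form of a result in~\cite{D10}; we prove it because the resulting formula is needed later. Part (ii) contains the converses of~\cite{TBH} for finite prefix-free codes and, in one-sided form, of~\cite{D10} for finite complete fix-free codes. It does not assume that $F$ is injective, or that $L_n/n$ converges or stays bounded. Ergodicity does not pass back from $\eta$ to $\mu$, even for block codes, but its failure is limited.

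\medskip
\begin{corollary}\label{Cor:Components}
{\em Suppose that $f$ is uniquely decodable, $\mu$ has finite expansion, and $\eta$ is AMS and ergodic. Then $\ov{\mu}$ is a mixture of at most countably many distinct stationary ergodic measures $m_j$, and $\sum_j 1/\E[m_j,l]\leq1$.}
\end{corollary}

\section{An Asymptotic Equipartition Property}\label{Sec:4}

Let $m$ be a stationary ergodic measure on $\sX$ with $\E[m,l]<\infty$, and extend it to a two-sided process $(X_i)_{i\in\Z}$. Write $X_{\leq0}$ for the past, $W_i=f(X_i)$ for the codewords, and $\bY=F(X_1,X_2,\ldots)$ for the unparsed future output. A positive integer-valued random variable with mean $M$ has entropy at most $\log(eM)$. Hence $H(W_1)\leq\log(e\E[m,l])+\E[m,l]\log|\sB|<\infty$, and we may define
\begin{align*}
I(m)&=I(W_1;\bY\mid W_{\leq0})=H(W_1\mid W_{\leq0})-H(W_1\mid W_{\leq0},\bY)\ ,\\
\Delta(m)&=H(X_1\mid X_{\leq0},\bY)\ .
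\end{align*}
Next, let $\sP_k$ be the set of words of length $k$ that are prefixes of codewords, where a codeword counts as a prefix of itself. The \emph{prefix growth rate} of $f$ is
\begin{equation*}
\kappa(f)=\limsup_{k\to\infty}\frac1k\log\big(1+|\sP_k|\big)\ .
\end{equation*}
For example, the unary codebook $\{0^n1\}$ has $\kappa=0$, and the Elias codebook $\{0^n1u:u\in\{0,1\}^n\}$ has $\kappa>0$.

\medskip
\begin{theorem}\label{The:2}
{\em Let $f$ be any word function and let $\mu$ be AMS.
\begin{enumerate}
\item[(i)] For almost every $\bx$ with $\lambda(\bx)<\infty$, the sample-entropy rate of $F(\bx)$ exists and
\begin{equation}\label{Eqn:Rate}
h\big(\eta,F(\bx)\big)=\frac{I(\ov{\mu}_{\bx})}{\lambda(\bx)}\ .
\end{equation}
Moreover, $I(m)=\ov{H}(m)-\Delta(m)$ whenever $H_m(X_1)<\infty$.
\item[(ii)] If $H_{\ov{\mu}}(X_1)<\infty$ or $\kappa(f)=0$, then $h(\eta,F(\bx))=0$ for almost every $\bx$ with $\lambda(\bx)=\infty$.
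\end{enumerate}}
\end{theorem}
\medskip

Under finite expansion, $\ov{H}(\eta)$ is therefore the $\mu$-integral of the right side of~\eqref{Eqn:Rate}. For finite $\sA$, the gap in the inequality of~\cite[Thm. 2]{TBH} is exactly $\Delta(\ov{\mu}_{\bx})/\lambda(\bx)$. So a stationary ergodic source loses no entropy precisely when its present symbol is a.s. a function of its past and of $\bY$.

\medskip
\begin{corollary}\label{Cor:Conservation}
{\em \
\begin{enumerate}
\item[(i)] If $f$ is uniquely decodable, then $I(m)=\ov{H}(m)$ for every stationary ergodic $m$ with $\E[m,l]<\infty$. Furthermore, for every $\mu$, AMS or not, almost surely
\begin{equation}\label{Eqn:Pointwise}
0\leq\log\frac{\eta([f(x^n)])}{\mu([x^n])}\leq2\log L_n(\bx)\quad\text{for all large }n\ .
\end{equation}
\item[(ii)] If $\bX$ is i.i.d.\ with $H(X_1)<\infty$ and $\E[\mu,l]<\infty$, then $\ov{H}(\eta)=I(X_1;\bY)/\E[\mu,l]$. This equals $H(X_1)/\E[\mu,l]$ if and only if $f$ is uniquely decodable on the support of $X_1$.
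\end{enumerate}}
\end{corollary}
\medskip

An i.i.d.\ word-valued source is a random walk on a free semigroup. In that setting $I(X_1;\bY)$ is the familiar boundary entropy~\cite{KV}, and the vanishing of $\Delta$ for uniquely decodable codes follows from the work of Forghani and Tiozzo~\cite{FT}. We use their idea of bounding a conditional entropy by the entropy of $L_n$. The results so far give the following complete answer in the setting of~\cite{TBH}.

\medskip
\begin{corollary}\label{Cor:Finite}
{\em For finite $\sA$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is uniquely decodable;
\item[(ii)] for every $\mu$, the measure $\eta$ is AMS if and only if $\mu$ is AMS;
\item[(iii)] for every AMS $\mu$, we have $h(\eta,F(\bx))=\ov{H}(\ov{\mu}_{\bx})/\lambda(\bx)$ a.s. $[\mu]$.
\end{enumerate}}
\end{corollary}

\section{Sources without Finite Expansion}\label{Sec:5}

One would like to delete the hypothesis of finite expansion altogether. The next theorem shows what happens to the ergodic theorem, the AEP and the converse when this is done.

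\medskip
\begin{theorem}\label{The:3}
{\em \
\begin{enumerate}
\item[(i)] The measure $\eta$ is AMS for every AMS $\mu$ if and only if the codewords have bounded length or are all powers of a single word. Otherwise there is an i.i.d.\ source of finite entropy for which $\eta$ is not AMS.
\item[(ii)] The measure $\eta$ has an AEP for every AMS $\mu$ if and only if $\kappa(f)=0$. Otherwise there is an i.i.d.\ source for which $h(\eta,\by)$ almost surely does not exist.
\item[(iii)] For every sequence $\psi(n)\to\infty$, there are a prefix-free $f$ and a measure $\mu$ such that $\eta$ is stationary, $L_n\leq n\psi(n)$ for all large $n$ a.s., and $\mu$ is not AMS.
\end{enumerate}}
\end{theorem}
\medskip

Thus the AEP holds for a strictly larger class of codes than the ergodic theorem does; the unary code separates the two. The failure in (ii) resembles the failure of exact dimensionality for infinite-entropy measures of the Gauss map~\cite{PP}. Part (iii) shows that the growth condition in Theorem~\ref{The:1}~(ii) is the best possible. We leave one question open: we have no combinatorial description of the infinite codes whose converse needs no growth condition at all. That class contains every suffix-free code and omits some prefix-free codes.

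\section{Proof of Theorem~\ref{The:1}}\label{Sec:6}

The reverse claim uses Lemmas~\ref{Lem:Count}, \ref{Lem:Typical} and~\ref{Lem:Merge}, which we prove first. In Subsections~\ref{Sec:6A} and~\ref{Sec:6B}, $f$ is uniquely decodable.

\subsection{Parsings $\&$ Density}\label{Sec:6A}

A \emph{parsing} of $\by\in\sB^{\Z}$ is a set $S\subseteq\Z$, unbounded above, such that $y_{s+1}\ldots y_t\in\sC$ whenever $s<t$ are consecutive elements of $S$. We identify $S$ with its indicator sequence, so that $T(\by,S)=(T\by,S-1)$. Decoding the codewords to the right of a point $s\in S$ gives a sequence in $\sX$. If $N\subseteq\sX$ is invariant, then membership of this sequence in $N$ does not depend on $s$. When it does belong to $N$, we say that $S$ \emph{decodes into} $N$.

Unique decodability has the following consequence:
\begin{equation}\label{Eqn:UD}
\text{two parsings of $\by$ that both contain $s$ and $t$ coincide on $[s,t]$.}
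\end{equation}
So two parsings either coincide on some half-line $[s,\infty)$, in which case we say that they \emph{merge}, or are disjoint on some such half-line.

The \emph{upper density} of $S$ is $\limsup_n|S\cap[1,n]|/n$. For $\delta>0$, let $\sD_\delta(\by)$ be the set of parsings $S$ of $\by$ with
\begin{equation*}
\liminf_{n\to\infty}\frac{|S\cap[1,n]|}{n}\geq\delta\quad\text{and}\quad\liminf_{n\to\infty}\frac{|S\cap[-n,-1]|}{n}\geq\delta\ .
\end{equation*}

\medskip
\begin{lemma}\label{Lem:Count}
{\em For every $\by$, we have $|\sD_\delta(\by)|\leq\delta^{-2}$.}
\end{lemma}
\medskip
\begin{IEEEproof}
Merging is an equivalence relation on $\sD_\delta(\by)$. Representatives of different classes are eventually disjoint and have lower density at least $\delta$, so there are at most $1/\delta$ classes. The same holds for merging towards $-\infty$. By~\eqref{Eqn:UD}, two parsings that merge in both directions are equal.
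\end{IEEEproof}
\medskip

The set $\{(\by,S):S\in\sD_\delta(\by)\}$ is Borel and $T$-invariant, and it has finite sections. By the Lusin--Novikov theorem~\cite[Thm. 18.10]{Kechris}, it is a countable union of graphs of Borel functions of $\by$. This gives the measurability needed below.

Call an invariant Borel set $N\subseteq\sX$ \emph{negligible} if it is null for every stationary probability measure on $\sX$.

\medskip
\begin{lemma}\label{Lem:Typical}
{\em Let $N$ be negligible, let $\delta>0$, and let $\rho$ be a stationary probability measure on $\sB^{\Z}$. For $\rho$-almost every $\by$, no member of $\sD_\delta(\by)$ decodes into $N$.}
\end{lemma}
\medskip
\begin{IEEEproof}
Define a measure on pairs $(\by,S)$ by
\begin{equation*}
\nu(E)=\int\big|\{S\in\sD_\delta(\by):(\by,S)\in E\}\big|\ d\rho(\by)\ .
\end{equation*}
It is $T$-invariant, and it is finite by Lemma~\ref{Lem:Count}. Its restriction to $\{0\in S\}$ is therefore preserved by the first-return map to that set. Decoding to the right of $0$ carries the first-return map to the shift on $\sX$. So it carries the restricted measure to a finite stationary measure, which must vanish on $N$. Hence the set of pairs for which $0\in S$ and $S$ decodes into $N$ is $\nu$-null. Taking the union of its shifts proves the lemma.
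\end{IEEEproof}

\subsection{A Merging Lemma}\label{Sec:6B}

\begin{lemma}\label{Lem:Merge}
{\em Let $\rho$ be stationary and ergodic on $\sB^{\Z}$. For $\rho$-almost every $\by$, every parsing of $\by$ with positive upper density merges with a member of $\sD_{1/j}(\by)$ for some $j\in\N$.}
\end{lemma}
\medskip
\begin{IEEEproof}
Set $r_{j,t}(\by)=1$ if $t$ belongs to some member of $\sD_{1/j}(\by)$, and $r_{j,t}(\by)=0$ otherwise. The map $\Phi(\by)=(\by,r(\by))$ is Borel, takes values in the compact metrizable space $\Omega=\sB^{\Z}\times\{0,1\}^{\N\times\Z}$, and commutes with the shift in $t$. By the ergodic theorem, for $\rho$-almost every $\by$ the empirical measures of the points $T^t\Phi(\by)$, $1\leq t\leq n$, converge weakly to $\rho\circ\Phi^{-1}$. Fix such a $\by$, and let $S$ be any parsing of it with upper density $d>0$.

Choose a subsequence of $n$ along which $|S\cap[1,n]|/n\to d$ and the empirical measures of the points $T^t(\Phi(\by),S)$, $1\leq t\leq n$, converge weakly. The limit $\theta$ is a stationary probability measure on $\Omega\times\{0,1\}^{\Z}$, whose points we write as $(\by',r',S')$. It has three properties.
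\begin{enumerate}
\item[(a)] Its marginal on $\Omega$ is $\rho\circ\Phi^{-1}$. Hence $r'=r(\by')$ a.s. $[\theta]$.
\item[(b)] Almost surely, $y'_{s+1}\ldots y'_t\in\sC$ whenever $s<t$ are consecutive in $S'$. Indeed, for fixed $s$ and $t$, a violation is a clopen event that the orbit of $(\Phi(\by),S)$ never visits.
\item[(c)] We have $\theta(0\in S')=d>0$. By the ergodic theorem for $T$ and $T^{-1}$, almost surely on this event $S'$ has positive density in both directions.
\end{enumerate}
By (b) and (c), almost surely on $\{0\in S'\}$ we have $S'\in\sD_{1/j}(\by')$ for some $j$. Then $r'_{j,0}=1$ by (a). So there is a fixed $j$ with
\begin{equation*}
\theta\big(0\in S',\ r'_{j,0}=1\big)>0\ .
\end{equation*}
This event is clopen, so the forward orbit of $(\Phi(\by),S)$ visits it infinitely often. In other words, infinitely many positive elements of $S$ lie in members of $\sD_{1/j}(\by)$. That family is finite, so $S$ meets one of its members at arbitrarily large points. By~\eqref{Eqn:UD}, the two merge.
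\end{IEEEproof}

\subsection{Proof of Theorem~\ref{The:1} (Forward Claim)}

For a bounded measurable $g\geq0$ on $\sY$, put $G(\bx)=\sum_{k=0}^{l(\bx)-1}g(T^kF(\bx))$. For a stationary ergodic $m$ with $\E[m,l]<\infty$, define a probability measure $\widehat{m}$ on $\sY$ by
\begin{equation}\label{Eqn:Hat}
\E[\widehat{m},g]=\E[m,G]\,/\,\E[m,l]\ .
\end{equation}
By~\eqref{Eqn:Shift} and Lemma~\ref{Lem:AMS}~(ii), almost surely
\begin{equation*}
\frac1{L_n}\sum_{k=0}^{L_n-1}g\big(T^kF(\bx)\big)=\frac{n}{L_n}\cdot\frac1n\sum_{i=0}^{n-1}G(T^i\bx)\ \longrightarrow\ \frac{\E[\ov{\mu}_{\bx},G]}{\lambda(\bx)}\ .
\end{equation*}
Since $\lambda(\bx)<\infty$, we have $L_{n+1}/L_n\to1$, so the full sequence of averages converges. Thus $\eta$ is AMS. Letting $g$ range over the indicators of cylinders gives
\begin{equation}\label{Eqn:Components}
\ov{\eta}_{F(\bx)}=\widehat{m}\quad\text{with }m=\ov{\mu}_{\bx}\ ,\qquad\text{a.s. }[\mu]\ .
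\end{equation}
Finally, \eqref{Eqn:Shift} shows that $F^{-1}E$ is invariant whenever $E$ is, so ergodicity passes from $\mu$ to $\eta$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{The:1} (Reverse Claim)}

Let $g$ be bounded and measurable on $\sX$, and let $N$ be the set on which $\langle g\rangle$ does not exist. The set $N$ is negligible by the ergodic theorem. By Lemma~\ref{Lem:AMS}~(i), it suffices to show that $\mu(N)=0$.

Suppose not, and choose a compact $\Gamma\subseteq N$ with $\mu(\Gamma)>0$. If $\mu$ has finite expansion, choose $\Gamma$ so that $\liminf L_n/n<\infty$ at each of its points. The set
\begin{equation*}
E=\bigcup_{i,j\geq0}T^{-i}\big(T^jF(\Gamma)\big)
\end{equation*}
is invariant, and it is Borel because each $T^jF(\Gamma)$ is compact. Hence $\ov{\eta}(E)=\eta(E)\geq\mu(\Gamma)>0$, and some ergodic component $\rho$ of $\ov{\eta}$ has $\rho(E)=1$. Extend $\rho$ to a stationary ergodic measure on $\sB^{\Z}$. By~\eqref{Eqn:Shift}, for $\rho$-almost every $\by$ there are $s,n\geq0$ and $\bx\in\Gamma$ with
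\begin{equation}\label{Eqn:Tail}
y_{s+1},y_{s+2},\ldots=F(T^n\bx)\ .
\end{equation}

Assume first that $\mu$ has finite expansion. The codeword boundaries in~\eqref{Eqn:Tail} form a parsing of $\by$ that has positive upper density and decodes into $N$. By Lemma~\ref{Lem:Merge}, it almost surely merges with a member of some $\sD_{1/j}(\by)$. That member also decodes into $N$, which contradicts Lemma~\ref{Lem:Typical}.

Assume instead that $f$ is suffix-free. Let $\Gamma^*=\bigcup_{n\geq0}T^n\Gamma\subseteq N$, and let $V$ be the Borel set of $\by\in\sB^{\Z}$ with $(y_1,y_2,\ldots)\in F(\Gamma^*)$. By~\eqref{Eqn:Tail} and stationarity, $\rho(V)>0$. Draw an arrow $s\to t$ if $s<t$, both $T^s\by$ and $T^t\by$ lie in $V$, and $y_{s+1}\ldots y_t\in\sC$. Every $s$ with $T^s\by\in V$ has at least one outgoing arrow, because $T\Gamma^*\subseteq\Gamma^*$. It has at most one incoming arrow, because $f$ is suffix-free. By stationarity,
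\begin{equation*}
\sum_{t\geq1}\rho(0\to t)=\sum_{t\geq1}\rho(-t\to0)\ .
\end{equation*}
So almost surely each such $s$ has exactly one arrow of each kind. Following the arrow out of $0$ therefore defines an a.e. bijection of $V$. It acts piecewise by powers of $T$, so it preserves the restriction of $\rho$ to $V$.

If $(y_1,y_2,\ldots)=F(\bx)$ with $\bx\in\Gamma^*$, then $0\to L_1(\bx)\to L_2(\bx)\to\cdots$ is a path of arrows, and almost surely it is the only one from $0$. Decoding along it carries the above bijection to the shift on $\sX$. Hence it carries $\rho(\,\cdot\mid V)$ to a stationary probability measure concentrated on $\Gamma^*\subseteq N$. This is again a contradiction. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{The:1} (iii) $\&$ Corollary~\ref{Cor:Components}}\label{Sec:6E}

Suppose that $f(u)=f(v)$ for distinct words $u$ and $v$. Codewords are nonempty, so neither of $u$ and $v$ is a prefix of the other. There are consequently uncountably many infinite concatenations of $u$ and $v$, and one of them, $\bx$, is not eventually periodic. Let $\mu$ be the point mass at $\bx$. The points $T^i\bx$ are distinct. If $g$ is the indicator of $\{T^i\bx:i\in J\}$, where $J\subseteq\N$ has no density, then $\langle g\rangle(\bx)$ does not exist. So $\mu$ is not AMS. However, $F(\bx)=f(u)f(u)\ldots$ is periodic, so $\eta$ is AMS. This proves (iii).

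In Corollary~\ref{Cor:Components}, $\mu$ is AMS by part (ii). Since $\eta$ is ergodic, \eqref{Eqn:Components} shows that almost every component $m=\ov{\mu}_{\bx}$ has $\E[m,l]<\infty$ and $\widehat{m}=\ov{\eta}$. Take distinct measures $m_1,\ldots,m_k$ with these two properties. By~\eqref{Eqn:Hat}, for each $j$, $\ov{\eta}$-almost every $\by$ has a tail of the form $F(\bx)$ with $\ov{\mu}_{\bx}=m_j$ and $L_n(\bx)/n\to\E[m_j,l]$. So a single $\by$ has $k$ parsings, with densities $1/\E[m_j,l]$. No two of them merge, because their decoded sequences have different cylinder frequencies. They are therefore eventually disjoint, and their densities sum to at most $1$. As $k$ was arbitrary, the corollary follows. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{The:2} $\&$ Corollaries}\label{Sec:7}

\subsection{Two Lemmas}

The first lemma is a standard observation, usually credited to Barron~\cite{Barron}.

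\medskip
\begin{lemma}\label{Lem:Barron}
{\em Let $\rho$ be a probability measure on sequences over a countable alphabet. For each $n$, let $q_n\geq0$ be a function on words of length $n$ whose sum is at most $1$. Then almost surely $\rho([w^n])\geq n^{-2}q_n(w^n)$ for all large $n$.}
\end{lemma}
\medskip
\begin{IEEEproof}
The $n$th inequality fails with probability at most $n^{-2}$. Apply the Borel--Cantelli lemma.
\end{IEEEproof}
\medskip

We also need Pinsker's formula~\cite{Rokhlin}: if $(Y_t,Z_t)_{t\in\Z}$ is stationary and $H(Y_1,Z_1)<\infty$, then
\begin{equation}\label{Eqn:Pinsker}
H(Y_1,Z_1\mid Y_{\leq0},Z_{\leq0})=H(Y_1\mid Y_{\leq0})+H\big(Z_1\mid Z_{\leq0},(Y_t)_{t\in\Z}\big)\ .
\end{equation}

\medskip
\begin{lemma}\label{Lem:Entropy}
{\em Let $m$ be stationary and ergodic with $\ell=\E[m,l]<\infty$. Then $\ell\,\ov{H}(\widehat{m})=I(m)$. If $H_m(X_1)<\infty$, then also $\ell\,\ov{H}(\widehat{m})=\ov{H}(m)-\Delta(m)$.}
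\end{lemma}
\medskip
\begin{IEEEproof}
The first claim is the second claim applied to the process $(W_i)$, with alphabet $\sC$ and the inclusion as its word function. This process has $H(W_1)<\infty$ and the same $\widehat{m}$. So we may assume that $H_m(X_1)<\infty$.

Encode the two-sided process $(X_i)$ as $(Y_t)_{t\in\Z}$, with $f(X_1)$ starting at position $1$. Put $Z_t=X_i$ if $t$ is the last position of $f(X_i)$, and $Z_t=*$ otherwise. Let $P$ be the law of $(Y_t,Z_t)_{t\in\Z}$, and write $l=|f(X_1)|$. The variable shift $T^l$ preserves $P$, so
\begin{equation*}
Q(E)=\frac1\ell\sum_{k\geq0}P\big(\{l>k\}\cap T^{-k}E\big)
\end{equation*}
is a stationary probability measure. Under $Q$, the sequence $Y_1,Y_2,\ldots$ has law $\widehat{m}$. Also $Q(Z_1=a)=m([a])/\ell$ for $a\in\sA$, so $Z_1$ has finite entropy. Hence~\eqref{Eqn:Pinsker} applies to $Q$, and the first term on its right side is $\ov{H}(\widehat{m})$.

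The age $\alpha=\min\{k\geq0:Z_{-k}\neq*\}$ is a function of $Z_{\leq0}$, and $Q(\alpha=k)=P(l>k)/\ell$. Given $\alpha=k$, the measure $Q$ is the image of $P(\,\cdot\mid l>k)$ under $T^k$. Under $P$, let $U_k=(Y_k,Z_k)$ for $1\leq k\leq l$, and let $U_k$ be a blank symbol for $k>l$. Then $U^k$ determines whether $l>k$, and the whole sequence $U_1,U_2,\ldots$ carries the same information as $X_1$. Moreover, $Z_{\leq0}$ carries the same information as $X_{\leq0}$ and determines $Y_{\leq0}$. Conditioning on $\alpha$ and using the chain rule, we get
\begin{equation*}
\ell\,H_Q(Y_1,Z_1\mid Y_{\leq0},Z_{\leq0})=\sum_{k\geq0}H_P\big(U_{k+1}\mid U^k,X_{\leq0}\big)=H_P(X_1\mid X_{\leq0})=\ov{H}(m)\ .
\end{equation*}
The same calculation, with the whole of $(Y_t)$ added to the conditioning, gives
\begin{equation*}
\ell\,H_Q\big(Z_1\mid Z_{\leq0},(Y_t)_{t\in\Z}\big)=\sum_{k\geq0}H_P\big(U_{k+1}\mid U^k,X_{\leq0},\bY\big)=H_P(X_1\mid X_{\leq0},\bY)=\Delta(m)\ .
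\end{equation*}
Substituting both identities into~\eqref{Eqn:Pinsker} completes the proof.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{The:2}}

For (i), we may assume that $\beta=\mu(\lambda<\infty)>0$. Let $\mu'=\mu(\,\cdot\mid\lambda<\infty)$ and $\eta'=\mu'\circ F^{-1}$. By Lemma~\ref{Lem:AMS}, $\mu'$ is AMS with finite expansion, so $\eta'$ is AMS. Lemma~\ref{Lem:AMS}~(iii), \eqref{Eqn:Components} and Lemma~\ref{Lem:Entropy} give~\eqref{Eqn:Rate} a.s. $[\mu']$, with $\eta'$ in place of $\eta$. Lemma~\ref{Lem:Barron} shows that, a.s. $[\eta']$ and for all large $n$,
\begin{equation*}
\beta\,\eta'([y^n])\leq\eta([y^n])\leq n^2\eta'([y^n])\ .
\end{equation*}
So $\eta'$ may be replaced by $\eta$. The expression for $I(m)$ is contained in Lemma~\ref{Lem:Entropy}.

For (ii), suppose first that $H_{\ov{\mu}}(X_1)<\infty$. Choose a strictly positive probability vector $q$ on $\sA$ with $q(a)\geq\ov{\mu}([a])/2$ for all $a$. The function $-\log q(x_1)$ is $\ov{\mu}$-integrable, so its time averages have a finite limit a.s. $[\mu]$. Lemma~\ref{Lem:Barron}, with $q_n(x^n)=\prod_{i\leq n}q(x_i)$, now gives $-\log\mu([x^n])=O(n)$ a.s. If $\by=F(\bx)$ and $L_{n-1}<k\leq L_n$, then $\eta([y^k])\geq\mu([x^n])$. Therefore
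\begin{equation*}
\frac1k\log\frac1{\eta([y^k])}\leq\frac{O(n)}{L_{n-1}}\ ,
\end{equation*}
which tends to $0$ when $\lambda(\bx)=\infty$.

Suppose next that $\kappa(f)=0$. Fix $\delta>0$, and choose $M\geq1$ with $|\sP_k|\leq M2^{\delta k}$ for all $k$. For $0<\epsilon<1/2$, let $D_n$ be the set of words of length $n$ that are concatenations of at most $\epsilon n$ nonempty codeword prefixes. Choosing first the cut points and then the pieces, we find that
\begin{equation*}
|D_n|\leq2^{\delta n}M^{\epsilon n}\sum_{j\leq\epsilon n}\binom nj\leq2^{2\delta n}
\end{equation*}
for all $n$, provided that $\epsilon$ is small enough. If $\lambda(\bx)=\infty$ and $\by=F(\bx)$, then $y^n$ meets only $o(n)$ codewords, so $y^n\in D_n$ for all large $n$. Apply Lemma~\ref{Lem:Barron} to $\eta$, with $q_n$ equal to $2^{-2\delta n}$ on $D_n$ and $0$ elsewhere. It gives $\limsup_n-n^{-1}\log\eta([y^n])\leq2\delta$ for almost every such $\bx$. Let $\delta\to0$ along a sequence. \hfill$\blacksquare$

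\subsection{Proof of Corollaries~\ref{Cor:Conservation} $\&$~\ref{Cor:Finite}}

Given $X_{\leq i-1}$, the sequences $\bY$ and $F(X_i,X_{i+1},\ldots)$ determine one another. Stationarity and the chain rule therefore give
\begin{equation}\label{Eqn:Chain}
n\Delta(m)=H(X^n\mid X_{\leq0},\bY)\ .
\end{equation}
If $f$ is uniquely decodable, then $H(X_1)=H(W_1)<\infty$, and $X^n$ is a function of $\bY$ and $L_n$. Hence $n\Delta(m)\leq H(L_n)\leq\log(en\E[m,l])$ for every $n$. This forces $\Delta(m)=0$, so $I(m)=\ov{H}(m)$.

The first inequality in~\eqref{Eqn:Pointwise} holds because $F([x^n])\subseteq[f(x^n)]$. For the second, note that the words $u$ with $|f(u)|=k$ have distinct images in $\sB^k$. So the cylinders $[u]$ with $|f(u)|=k$ and $\mu([u])<k^{-2}\eta([f(u)])$ have total $\mu$-measure at most $k^{-2}$. The Borel--Cantelli lemma finishes the proof of Corollary~\ref{Cor:Conservation}~(i).

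If $\bX$ is i.i.d., then $X_{\leq0}$ is independent of $(X_1,\bY)$. So $\Delta(\mu)=H(X_1\mid\bY)$, which gives the formula in (ii). If $f$ is uniquely decodable on the support, apply (i) to its restriction. Otherwise there are distinct words $u$ and $v$ over the support with $f(u)=f(v)$. Neither is a prefix of the other, so $uv\neq vu$. These two words have the same image and the same length, say $n$. Conditional on the positive-probability event $X^n\in\{uv,vu\}$, the word $X^n$ is nonconstant and independent of $(X_{\leq0},\bY)$. By~\eqref{Eqn:Chain}, $\Delta(\mu)>0$.

In Corollary~\ref{Cor:Finite}, (i) and (ii) are equivalent by Theorem~\ref{The:1}. Statements (i) and (iii) are equivalent by Theorem~\ref{The:2} and Corollary~\ref{Cor:Conservation}, where for the reverse direction we take $\bX$ i.i.d.\ and uniform on $\sA$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{The:3}}\label{Sec:8}

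\subsection{The Range of the Ergodic Theorem}

If the lengths are bounded, Theorem~\ref{The:1}~(i) applies. If all codewords are powers of one word, then $\bY$ is a fixed periodic sequence, and so it is AMS.

Suppose that neither holds. Words that commute pairwise are powers of a common word~\cite{Lothaire}, so there are letters $a$ and $b$ with $f(ab)\neq f(ba)$. Put $k=|f(ab)|$. Choose letters $a_j$ with $|f(a_j)|\geq2^j$ for $j\geq1$. Let $\bX$ be i.i.d., placing mass $1/4$ on each of $a$ and $b$ and mass $2^{-j-1}$ on $a_j$. Then $H(X_1)<\infty$ and $\E[\mu,l]=\infty$, so $h(\eta,\by)=0$ a.s. by Theorem~\ref{The:2}~(ii).

Assume that $\eta$ is AMS. By Lemma~\ref{Lem:AMS}~(iii), $H_{\ov{\eta}}(Y^k\mid Y_{k+1},Y_{k+2},\ldots)=k\ov{H}(\ov{\eta})=0$. So there is a measurable $\varphi:\sY\to\sB^k$ such that $E=\{\by:y^k\neq\varphi(T^k\by)\}$ is $\ov{\eta}$-null. The set $E'=\limsup_nT^{-n}E$ is invariant and $\ov{\eta}$-null, hence $\eta$-null. By Poincar\'e recurrence for $\mu$ and by~\eqref{Eqn:Shift}, almost every $\bx\in F^{-1}E$ has $F(\bx)\in E'$. Therefore $\eta(E)=0$.

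Conditional on $X^2=ab$, we have $Y^k=f(ab)$, and $T^k\bY$ has law $\eta$. It follows that $\varphi=f(ab)$ a.s. $[\eta]$. Conditioning on $X^2=ba$ gives $\varphi=f(ba)$ a.s. $[\eta]$, a contradiction. \hfill$\blacksquare$

\subsection{The Range of the AEP}

If $\kappa(f)=0$, the two parts of Theorem~\ref{The:2} give the AEP. Suppose that $\kappa(f)>c>0$. Then $|\sP_k|\geq2^{ck}$ for infinitely many $k$, and in particular the codeword lengths are unbounded. We build a source whose record-breaking codewords are alternately predictable and unpredictable. Records of heavy-tailed variables are used in a similar way for random walks in~\cite{CF}.

Let $R_1,R_2,\ldots$ be i.i.d.\ with $\Pr(R_1\geq j)=(j!)^{-2}$ for $j\geq1$. Put $\pi_j=\Pr(R_1=j)$ and $s_j=j^2(j!)^2$. We choose finite sets $\sA_j\subseteq\sA$ inductively, starting with any one-letter set $\sA_1$. For $j\geq2$, let $M_j$ be the greatest codeword length on $\sA_1\cup\cdots\cup\sA_{j-1}$. Let $p_j$ be the least of the numbers $\pi_j$ and $\pi_i/|\sA_i|$, $i<j$. Choose an integer
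\begin{equation*}
k_j\geq j\,s_j\big(M_j+\log(1/p_j)\big)
\end{equation*}
and a set $\sA_j$ as follows.
\begin{itemize}
\item For odd $j$, let $\sA_j$ consist of one letter whose codeword has length $k_j$.
\item For even $j$, require $|\sP_{k_j}|\geq2^{ck_j}$. For each word of $\sP_{k_j}$, put into $\sA_j$ one letter whose codeword begins with that word.
\end{itemize}
Let the pairs $(R_i,X_i)$ be i.i.d., with $X_i$ uniform on $\sA_{R_i}$ given $R_i$.

Let $\tau_j$ be the first $i$ with $R_i\geq j$. Then $\Pr(\tau_j>s_j)\leq j^{-2}$ by Markov's inequality, and $\Pr(R_{\tau_j}\neq j)=(j+1)^{-2}$. So almost surely $\tau_j\leq s_j$ and $R_{\tau_j}=j$ for all large $j$. For such $j$, the number $n_j=L_{\tau_j-1}+k_j$ satisfies $k_j\leq n_j\leq(1+1/j)k_j$.

For large odd $j$, we have $\eta([Y^{n_j}])\geq\mu([X^{\tau_j}])\geq p_j^{s_j}\geq2^{-k_j/j}$. Hence
\begin{equation*}
\liminf_{n\to\infty}\frac1n\log\frac1{\eta([Y^n])}=0\quad\text{a.s.}
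\end{equation*}
For even $j$, condition on $\tau_j$, on $X^{\tau_j-1}$ and on $R_{\tau_j}=j$. Then $Y^{n_j}$ is uniform on at least $2^{ck_j}$ words of equal length. At most $2^{ck_j/2}$ of these words have $\eta$-probability $2^{-ck_j/2}$ or more. Thus
\begin{equation*}
\Pr\Big(R_{\tau_j}=j,\ \eta([Y^{n_j}])\geq2^{-ck_j/2}\Big)\leq2^{-ck_j/2}\ .
\end{equation*}
These bounds are summable, so the corresponding upper limit is at least $c/2$ a.s. Therefore $h(\eta,\bY)$ almost surely does not exist. \hfill$\blacksquare$

\subsection{Sharpness of the Growth Condition}

For $j\geq0$, choose an integer $d_j\geq1$ such that $\psi(n)\geq11\cdot2^{j+1}$ for all $n\geq d_j$, and put $\epsilon_j=2^{-j}/d_j$. Let $\omega$ be a Haar-distributed $2$-adic integer, and let $v$ be the $2$-adic valuation. We discard the null event $\omega\in\Z$. Given $\omega$, let $\xi_1,\xi_2,\ldots$ be independent bits with $\Pr(\xi_t=1\mid\omega)=\epsilon_{v(\omega+t-1)}$. The process
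\begin{equation*}
Y_t=\big(v(\omega+t-1)\bmod2,\ \xi_t\big)\ ,\quad t\geq1\ ,
\end{equation*}
is stationary and has a four-letter alphabet.

We claim that the first $2^{j+2}$ symbols of $\bY$ determine $\omega$ modulo $2^{j+1}$. Inductively, $\omega$ is known modulo $2^j$. So we know the four positions $t\leq2^{j+2}$ with $v(\omega+t-1)\geq j$. At one of them the valuation is exactly $j+1$, so at least one shows a parity different from that of $j$. Any of the four that does so has $\omega+t-1\equiv0$ modulo $2^{j+1}$. This proves the claim.

Now let $j=v(\omega)$. If $\xi_1=0$, put $\gamma=8\cdot2^j$, so that $v(\omega+\gamma)=j$. If $\xi_1=1$, let $\gamma$ be the unique member of $\{9\cdot2^j,11\cdot2^j\}$ with $v(\omega+\gamma)=j+1$. Let $\sC$ be the set of all words $Y_1\ldots Y_\gamma$ that arise as $\omega$ and $(\xi_t)$ vary. Since $\gamma\geq2^{j+3}$, any realisation that begins with such a word has the same $\xi_1$ and the same $\omega$ modulo $2^{j+2}$, and hence the same $\gamma$. So $\sC$ is prefix-free. Take $\sA=\sC$, let $f$ be the inclusion, and let $\bX$ be the sequence of words obtained by applying this rule repeatedly along $\bY$. Then $F(\bX)=\bY$.

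Call $v(\omega+L_{n-1})$ the \emph{level} of the $n$th word. Given $\omega$ and the earlier words, a word of level $j$ is followed by one of level $j+1$ with probability $\epsilon_j$, and by one of level $j$ otherwise. So the levels, and with them the word lengths, tend to infinity a.s. Each letter of $\sA$ then occurs only finitely often. If $\mu$ were AMS, the probability measure $\ov{\mu}$ would vanish on every $[a]$, which is impossible. Hence $\mu$ is not AMS.

Finally, given $\omega$ and $j\geq v(\omega)$, the probability that fewer than $d_j$ words have level $j$ is at most $d_j\epsilon_j=2^{-j}$. So almost surely, for all large $j$, any index $n$ of level $j+1$ satisfies $n\geq d_j$. Levels never decrease, so for these $n$ we have $L_n\leq11\cdot2^{j+1}n\leq n\psi(n)$. \hfill$\blacksquare$

\end{document}
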